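\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\title[Resistive MHD with integrable data]{Inviscid resistive MHD near a uniform field in the plane: exponentially long stability and eventual instability for integrable data}
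\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional incompressible MHD equations with magnetic diffusion and no viscosity, on the whole plane and near a uniform magnetic field. We answer the stability question for perturbations that are small in $H^s\cap W^{s,1}$, with no symmetry assumption.

If $s\ge7$, a perturbation of size $\delta$ stays of size $\delta$ in $H^s$, and decays at the linear rate in $H^{s-2}$, up to time $\exp(c/\delta)$. Nevertheless, the field is unstable for every $s\geq3$: some smooth compactly supported perturbations of size $\delta$ grow in $H^s$ by any prescribed factor $K$ before time $\exp(C\delta^{-2}\log^3K)$.

The first result rests on a Lyapunov functional and on a vector field attached to a material curve. For the second, we construct self-similar long waves whose failure to be integrable is only cubic in their amplitude.
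\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the incompressible magnetohydrodynamic (MHD) equations in $\R^2$, for a fluid that is resistive but inviscid. If the magnetic field is written $e_1+b$ with $e_1=(1,0)$, they read
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+\nabla P=\p_1b+b\cdot\nabla b,\\
&\p_tb+u\cdot\nabla b-\Delta b=\p_1u+b\cdot\nabla u,\\
&\operatorname{div}u=\operatorname{div}b=0.
\end{aligned}\right.
\end{equation}
The unknown is $z=(u,b)$, and we ask whether the equilibrium $z=0$ is stable.

The stabilizing effect of a uniform field was established by Bardos, Sulem and Sulem \cite{BSS} for ideal fluids. For viscous non-resistive fluids in the plane, global small solutions were constructed by Lin, Xu and Zhang \cite{LXZ} and by Ren, Wu, Xiang and Zhang \cite{RWXZ} under additional conditions on the data. Ding, Pan and Zhu \cite{DPZ} later removed those conditions.

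Less is known about \eqref{MHD}. On the torus, Zhou and Zhu \cite{ZZ} obtained global solutions for symmetric data, Wei and Zhang \cite{WZ} treated small data with no background field, and Zhai \cite{Zhai} proved the stability of Diophantine fields (see also Qiao \cite{Qiao} for a related global result). On the plane, Ji and Wu \cite{JW} proved stability and decay for the linearized system. Boardman, Lin and Wu \cite{BLW} obtained nonlinear stability after adding a damping term to one component of the velocity equation. In the opposite direction, Wu and Zhao \cite{WuZ}, building on Elgindi and Masmoudi \cite{EM}, showed mild ill-posedness for bounded vorticity, a phenomenon that is not seen in $H^s$ with $s\ge3$. The nonlinear stability problem for \eqref{MHD} on the plane is left open by these works.

For partially dissipative systems, the usual way to make up for weak damping is to assume that the data are integrable, so that the linear flow decays at a definite rate. We determine here what that assumption achieves for \eqref{MHD}. It gives stability for an exponentially long time, but not for all time.

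Section \ref{s:method} introduces the variables and the Lyapunov functional, and describes the method. The results are stated in Section \ref{s:main}. Long time stability is proved in Section \ref{s:stab} and instability in Section \ref{s:inst}. Product estimates and a geometric optics lemma are proved in the Appendix.

\section{Setting and method}\label{s:method}

Throughout, $s\ge3$ is an integer, $\la x\ra=(1+|x|^2)^{1/2}$, and $\|f\|_{H^s}=\|\la D\ra^sf\|_{L^2}$. The norm of an intersection is the sum of the norms. The constants $c$, $C$ and those implied by $\lesssim$ depend only on $s$.

We use the classical local theory. Divergence free data in $H^s$ generate a unique maximal solution, which satisfies $\frac d{dt}\|z\|_{H^p}\le C_p\|\nabla z\|_{L^\infty}\|z\|_{H^p}$ and can be continued as long as $\nabla z$ is bounded.

\subsection{The linearized system and the damped mode}

The linearized system is $\p_t\wh u=i\xi_1\wh b$, $\p_t\wh b=-|\xi|^2\wh b+i\xi_1\wh u$. Its eigenvalues are $-\lambda_\pm$, and its decay rate is comparable to $\mu$, where
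$$\lambda_\pm=\tfrac12\Bigl(|\xi|^2\pm\sqrt{|\xi|^4-4\xi_1^2}\Bigr),\qquad \mu=\min\bigl(|\xi|^2,\xi_1^2/|\xi|^2\bigr).$$
To recover this rate from an energy estimate, we add a cross term as in \cite{SK,BZ,CBD}:
$$\mathcal E_\xi(\wh z)=|\wh z|^2+\operatorname{Re}\bigl(i\mu\xi_1^{-1}\,\wh b\cdot\overline{\wh u}\bigr).$$
Since $\mu\le|\xi_1|$, we have $\frac12|\wh z|^2\le\mathcal E_\xi\le\frac32|\wh z|^2$. The time derivative of the cross term is at most $-\mu|\wh u|^2+\mu|\wh b|^2+\sqrt\mu\,|\xi||\wh u||\wh b|$. Hence, along the linear flow,
\begin{equation}\label{lin}
\tfrac d{dt}\mathcal E_\xi+\tfrac12\bigl(\mu|\wh u|^2+|\xi|^2|\wh b|^2\bigr)\le0.
\end{equation}

Write $u=\nabla^\perp\psi$ and $b=\nabla^\perp a$ with $\nabla^\perp=(-\p_2,\p_1)$, and set $\{f,g\}=\nabla^\perp f\cdot\nabla g$. Away from $\xi=0$, the mode $\Delta a+\p_1\psi$ is strongly damped. Setting it to zero, for waves that are long in $x_1$, leads formally to
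\begin{equation}\label{LW}
\p_t\p_2^2\psi+\{\psi,\p_2^2\psi\}+\p_1^2\psi=0.
\end{equation}
For integrable data, the linear solution behaves like $t^{-1/2}\Psi(x_1/\sqrt t,x_2)$. The three terms of \eqref{LW} then decay at the same rate: the nonlinearity is marginal in the sense of \cite{BKL}.

\subsection{Self-similar variables}

We place the data at a time $t_0\geq1$ and use scaling variables, as in \cite{GW}:
$$L=\sqrt t,\quad\tau=\log t,\quad(X,y)=(x_1/L,x_2),\quad Z=(U,B)=Lz.$$
The variable dual to $(X,y)$ is $\zeta=(k,\eta)$. We always write $\xi=(k/L,\eta)$ and $\kappa=k/\eta$, so that $\wh Z(\tau,\zeta)=\wh z(t,\xi)$. We call $Z$ \emph{solenoidal} if $\xi\cdot\wh U=\xi\cdot\wh B=0$. In that case $v_U=(U_1,LU_2)$ is divergence free for $\nabla=(\p_X,\p_y)$, and we set $\cT_U=v_U\cdot\nabla$. System \eqref{MHD} becomes
\begin{equation}\label{SS}
(\cS-\cA)Z+\cQ(Z,Z)\equiv0,
\end{equation}
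where $\equiv$ means equality up to a pressure term $((L^{-1}\p_XP,\p_yP),0)$, and
\begin{gather*}
\cS Z=\p_\tau Z-\tfrac12\p_X(XZ),\qquad \cA Z=\bigl(L\p_XB,\ L\p_XU+(\p_X^2+L^2\p_y^2)B\bigr),\\
\cQ(Z',Z)=(\cT_{U'}U-\cT_{B'}B,\ \cT_{U'}B-\cT_{B'}U).
\end{gather*}
On the Fourier side, $\cS$ is $t\p_t$ at fixed $\xi$.

Fix an even smooth function $\chi$ with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $|\eta|\ge1$, the linear part of \eqref{LW} is represented by $\p_\tau+\cK$, where
$$\cK f=-\tfrac12\p_X(Xf)-M\p_X^2f,\qquad M=(\chi(D_y)-\p_y^2)^{-1}.$$
From $[M,f]=-M[M^{-1},f]M$, we get for functions of $y$
\begin{equation}\label{comM}
\|[M,f]\|_{H^{-1}\to H^2}\lesssim\|f'\|_{W^{1,\infty}}.
\end{equation}

\subsection{The Lyapunov functional}

As in Crin-Barat and Danchin \cite{CBD}, low and high frequencies are measured with different regularity indices. Here the low frequency index is $-1/2$. Let $w=1+|\xi|^{-1}\mathbf 1_{|\xi|\le1}$ and, for an integer $p\ge3$,
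\begin{gather*}
E_p(Z)^2=\int w\la\zeta\ra^{2p}|\wh Z|^2d\zeta,\qquad N_p(Z)^2=\int w\la\zeta\ra^{2p}(1+L^2\mu)|\wh Z|^2d\zeta,\\
D_p(Z)^2=L^2\int w\la\zeta\ra^{2p}\bigl(\mu|\wh U|^2+|\xi|^2|\wh B|^2\bigr)d\zeta.
\end{gather*}
Note that $E_p\le N_p\le E_p+D_p$. With $\varpi=(1+\nu^2k^2+\eta^2)^{p/2}$ and $\nu^2=1/(6p)$, we set
$$\cL_p(Z)=\int w\varpi^2\mathcal E_\xi(\wh Z)\,d\zeta\simeq E_p(Z)^2,$$
and denote by $\cL_p(\cdot,\cdot)$ the associated symmetric bilinear form.

\begin{Prop}\label{p:energy}
If $Z$ is solenoidal, $(\cS-\cA)Z\equiv F$ and $t\ge6p$, then
\begin{equation}\label{energy}
\tfrac d{d\tau}\cL_p(Z)+\tfrac14D_p(Z)^2\le\tfrac12\cL_p(Z)+2\cL_p(F,Z).
\end{equation}
Moreover, for $Y,Z$ solenoidal and any $Y'$, uniformly in $L\ge1$,
\begin{gather}
\|v_U\|_{W^{p-2,\infty}}+\|\wh{v_U}\|_{L^2_k(L^1_\eta)}+L^{-1/2}\|v_U\|_{H^p}\lesssim N_p(Z),\quad\text{and likewise for }v_B,\label{drift}\\
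|\cL_p(\cQ(Y,Z),Z)|\lesssim\bigl(N_3(Y)E_p(Z)+N_p(Y)E_3(Z)\bigr)N_p(Z),\label{tri1}\\
|\cL_3(\cQ(Y,Y'),Z)|\lesssim N_3(Y)\|Y'\|_{H^4}N_3(Z).\label{tri2}
\end{gather}
\end{Prop}

\begin{proof}
Write $d\zeta=L\,d\xi$, differentiate at fixed $\xi$ and use \eqref{lin}. The pressure does not contribute. The factor $L$ produces $\frac12\cL_p$. The logarithmic derivative of $\varpi^2$ is
$$\frac{p\nu^2k^2}{1+\nu^2k^2+\eta^2}\le\frac{k^2}{6(1+|\xi|^2)}\le\frac{L^2\mu}6,$$
so it contributes at most $\frac14D_p^2$. This gives \eqref{energy}. The other inequalities are proved in the Appendix.
\end{proof}

\subsection{Strategy}

Inequality \eqref{energy} allows $E_p$ to grow like $t^{1/4}$, and for stability we must remove this growth entirely. Duhamel's formula loses a derivative. Recovering it by interpolation would cost a power of $t$, which a marginal problem does not allow. We therefore keep the transport term in the linear operator, and derive decay from the vector field $X-\gamma+2M\p_X$, where $X=\gamma(\tau,y)$ is a material curve. This is a parabolic and Lagrangian analogue of the field $x+2it\p_x$ used for the cubic Schr\"odinger equation in \cite{HN}.

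For instability, we construct self-similar solutions of \eqref{LW} of small amplitude $\e$. They compress the fluid near the origin by a factor $t^{c\e^2}$. We allow their profile a non-integrable tail, of formal size $\e^3/|X|$. Keeping the solution self-similar for $\tau$ in an interval of length $\Theta$ then costs $\e+\e^3\Theta$ in $L^1$. With $\Theta=A\e^{-2}$, the compression is $e^{cA}$, while the cost $\e(1+A)$ tends to $0$ with $\e$.

\section{Main results}\label{s:main}

Our first result gives the linear decay rate on an exponentially long time interval.

\begin{Thm}\label{t:stab}
Let $s\ge7$. There exist positive constants $\delta_0$, $c$ and $C$ such that, if $z_0$ is divergence free and $\|z_0\|_{H^s\cap W^{s,1}}\le\delta\le\delta_0$, then the solution of \eqref{MHD} with $z(0)=z_0$ exists on $[0,e^{c/\delta}]$ and satisfies there
$$\|z(t)\|_{H^s}+(1+t)^{1/4}\|z(t)\|_{H^{s-2}}\le C\delta.$$
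\end{Thm}

The second one shows that the restriction on time cannot be removed.

\begin{Thm}\label{t:inst}
Let $s\ge3$. There exists $C$ such that, for all $\delta\in\,]0,1]$ and $K\ge2$, one can find a divergence free $u_0\in C_c^\infty(\R^2)$ and a time $T>0$ with
$$\|u_0\|_{H^s\cap W^{s,1}}\le\delta,\qquad T\le\exp\bigl(C\delta^{-2}\log^3K\bigr),$$
for which the solution of \eqref{MHD} with data $(u_0,0)$ is smooth on $[0,T]$ and
$$\|u(T)\|_{H^s}\ge K\delta.$$
In particular, arbitrarily small data in $H^s\cap W^{s,1}$ produce solutions that become arbitrarily large in $H^s$.
\end{Thm}

\begin{Rmk}
The data of Theorem \ref{t:inst} are also small in $\dot B^{-1}_{2,\infty}$ and in $\dot H^{-\sigma}$, $0\le\sigma<1$, so these low frequency conditions do not restore stability. Furthermore, $W^{3,1}$ controls $\|\p_2^2u_1\|_{L^\infty_{x_2}(L^1_{x_1})}$, which is invariant under both scalings of \eqref{LW}. Thus the instability cannot be obtained by rescaling a large solution of \eqref{LW}.
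\end{Rmk}

\begin{Rmk}
For $s\ge7$ and fixed large $K$, the time $T_\delta$ needed for growth from $\delta$ to $K\delta$ satisfies $c\delta^{-1}\le\log T_\delta\le C_K\delta^{-2}$. We do not close this gap. Nor do we decide whether small solutions can blow up, or whether stability holds for data that are small in a weighted space, or with a loss of derivatives.
\end{Rmk}

\section{Proof of Theorem \ref{t:stab}}\label{s:stab}

We set $m=s-2\ge5$ and use the norms
$$\|f\|_{\ell^1H^p}=\sum_{j\in\mathbb Z}\|f\|_{H^p(]j-1,j+1[\times\R)},$$
whose properties are listed in Lemma \ref{l:amalgam}.

\subsection{A decay estimate with transport}

\begin{Lem}\label{l:decay}
Let $v$ be a divergence free vector field, continuous on $[\tau_1,\tau_2]$ with values in $H^\infty$, and let $\e$ be small. Assume that $\beta=\e+\|v\|_{W^{3,\infty}}$ satisfies $\int_I\beta^2\lesssim\e^2$ on all intervals $I$ of length at most $1$. Set $\cC=-(m-1)\p_yv\cdot\p_yM\nabla$. Then the solutions of
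\begin{equation}\label{Sig}
\p_\tau\Sigma+\cK\Sigma+v\cdot\nabla\Sigma+\cC\Sigma=0
\end{equation}
satisfy $\|\Sigma(\tau)\|_{L^2}\lesssim e^{C\e(\tau-\tau_1)}\|\Sigma(\tau_1)\|_{\ell^1H^1}$.
\end{Lem}

\begin{proof}
By a partition of unity and density, we may assume that $\Sigma(\tau_1)$ is a test function supported in $|X-j|\le1$. Standard energy estimates then keep $\la X\ra\Sigma$ in $H^\infty$. We write $|f|_p=\|\la D_y\ra^pf\|_{L^2}$.

\subsubsection*{First step. The vector field}
Let $\gamma(\tau,y)$ solve
$$\gamma_\tau+\tfrac12\gamma+v_2(\tau,\gamma,y)\gamma_y=v_1(\tau,\gamma,y),\qquad\gamma(\tau_1)=j.$$
Differentiating twice in $y$, we see that $n=\|\gamma_y\|_{L^\infty}+\|\gamma_{yy}\|_{L^\infty}$ satisfies $n'+\frac12n\le C\beta$ as long as $n\le1$. Hence $\gamma$ exists on $[\tau_1,\tau_2]$ and $n\lesssim\e$. Put
$$\varphi=X-\gamma,\qquad G=\varphi\Sigma+2M\Sigma_X,\qquad\mathcal D=\p_\tau-\tfrac12X\p_X+v\cdot\nabla.$$
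Then $\mathcal D\varphi=(d-\frac12)\varphi$, where
$$d=\int_0^1(\p_Xv_1-\gamma_y\p_Xv_2)(\tau,\gamma+r\varphi,y)\,dr,\qquad|d|+|d_y|\lesssim\beta.$$
Let $\rho=|\Sigma|_0$, $g=|G|_1$ and $\wt g=g+|G_X|_0$. The identity $2(M\Sigma_X|\Sigma_X)=\frac12\rho^2+(G|\Sigma_X)$ gives
\begin{equation}\label{heis}
|\nabla\Sigma|_{-1}\lesssim\rho+g.
\end{equation}
Since $\cK\Sigma=-\frac12G_X-\frac12\gamma\Sigma_X$ and $\gamma$ does not depend on $X$, Equation \eqref{Sig} yields
\begin{equation}\label{rho}
(\rho^2)'\le\rho\wt g+C\beta\rho(\rho+g).
\end{equation}

\subsubsection*{Second step. The equation for $G$}
Equation \eqref{Sig} reads $(\mathcal D-M\p_X^2)\Sigma=\frac12\Sigma-\cC\Sigma$. Therefore
\begin{align*}
(\mathcal D-M\p_X^2)(\varphi\Sigma)&=d\varphi\Sigma-\varphi\cC\Sigma+[M,\gamma]\Sigma_{XX}-2M\Sigma_X,\\
(\mathcal D-M\p_X^2)(M\Sigma_X)&=M\Sigma_X-M\p_X\cC\Sigma+[v\cdot\nabla,M\p_X]\Sigma.
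\end{align*}
The terms $M\Sigma_X$ cancel in the equation for $G$. Using $\varphi\Sigma=G-2M\Sigma_X$, we find $(\mathcal D-M\p_X^2)G=R_1+\p_XR_2$ with
\begin{align*}
R_1&=d(G-2M\Sigma_X)-\cC G-2[\p_X,\cC]M\Sigma-[\varphi,\cC]\Sigma-2\p_Xv\cdot\nabla M\Sigma,\\
R_2&=2\cC M\Sigma-2M\cC\Sigma+[M,\gamma]\Sigma_X+2[v,M]\cdot\nabla\Sigma.
\end{align*}
To handle $[\varphi,\cC]$, observe that
$$[\varphi,\p_yM\nabla]\Sigma=(\gamma_yM+\p_y[M,\gamma])\nabla\Sigma-\p_yM(\Sigma\nabla\varphi).$$
As $M$ gains two derivatives in $y$, \eqref{comM} and \eqref{heis} now give, term by term,
$$|R_1|_1\lesssim\beta(\rho+\wt g),\qquad|R_2|_2\lesssim\beta(\rho+g).$$
Take the scalar product of the equation with $(1-\p_y^2)G$. The term $-\frac12X\p_X$ contributes $\frac14g^2$, the diffusion controls $|G_X|_0^2$, and the transport term is $O(\beta g\wt g)$. Thus $(g^2)'+c\wt g^2\le C\beta(\rho+g)\wt g$, whence, for some $c_1>0$,
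\begin{equation}\label{g}
(g^2)'+2c_1\wt g^2\le C\beta^2(\rho^2+g^2).
\end{equation}

\subsubsection*{Last step. Conclusion}
Let $\theta=\e+e^{-c_1(\tau-\tau_1)}$ and $J=\rho^2+g^2/\theta$. We have $(1/\theta)'\le c_1/\theta$ and $\rho\wt g\le c_1\wt g^2/\theta+C\theta\rho^2$. So \eqref{rho} and \eqref{g} imply $J'\le C(\theta+\beta^2/\e)J$. Since $J(\tau_1)\lesssim\|\Sigma(\tau_1)\|_{H^1}^2$, Gronwall's lemma completes the proof.
\end{proof}

\subsection{The a priori estimates}

By mollifying the data and passing to the limit, we may assume that the solution is in $H^\infty$. The initial time $t_0=e^{\tau_0}\ge6s$ depends only on $s$ and is fixed below. As $L^1\cap L^2\subset\dot H^{-1/2}$, we have $E_s(\tau_0)\lesssim\delta$. Let $\e\ge\delta$ be small, and assume that
\begin{equation}\label{boot}
E_m\le\e\ \text{ on }[\tau_0,\tau_*],\qquad\tau_*-\tau_0\le1/\e.
\end{equation}
Below, $I$ is any subinterval of $[\tau_0,\tau_*]$ of length at most $1$.

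\subsubsection{Energy estimates}
Proposition \ref{p:energy} gives, with $C_1$ independent of $t_0$,
\begin{equation}\label{em}
\cL_m'+\cL_m+\tfrac18D_m^2\le C_1E_m^2,\qquad \cL_s'+\tfrac18D_s^2\le\bigl(\tfrac12+CN_3+CN_3^2\bigr)\cL_s.
\end{equation}
Using the first inequality, then the second one and \eqref{boot}, we get
\begin{equation}\label{crude}
\int_ID_m^2\lesssim\e^2,\qquad \sup_I L^{-1}E_s^2+\int_IL^{-1}D_s^2\lesssim\delta^2.
\end{equation}

Let $R=8C_1$ and $t_0=\max(6s,2R)$. In the first inequality of \eqref{em}, the dissipation absorbs the right-hand side, except for $\wh U$ where $L^2\mu\le R$ and for $\wh B$ where $L^2|\xi|^2\le R$. If $L^2\mu\le R$, then either $L^2|\xi|^2\le R$ or $k^2\le2R\eta^2$. In the latter case $|\wh U_2|\le|\wh U_1|$. Consequently,
\begin{equation}\label{reduc}
\cL_m'+\cL_m\lesssim\int_{\mathcal O}w|\wh Z|^2d\zeta+\|\fq U_1\|_{L^2}^2,
\end{equation}
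where $\mathcal O=\{L^2\mu\le R,\ |\eta|\le6\}$ and $\fq=(1-\chi(D_y/6))\p_y^m$.

\subsubsection{Low vertical frequencies}
On $\mathcal O$ we have $|k|\lesssim1$ and $w\eta^2\lesssim1$, and the above alternative shows that $\int_{\mathcal O}w\,d\zeta\lesssim1$. Write $\cQ(Z,Z)=\p_XF^1+\p_yF^2$. The entries of $F^1$ are quadratic in $Z$, and those of $F^2$ are products of $Z$ with $v_U$ or $v_B$. By \eqref{drift},
$$\|\wh{F^1}\|_{L^\infty}\lesssim\e^2,\qquad\|\wh{F^2}\|_{L^\infty_k(L^2_\eta)}\lesssim\e N_3.$$
The linear flow does not increase $|\wh z|$. Duhamel's formula at fixed $\xi$ thus gives, with $k'=e^{(\tau'-\tau)/2}k$,
$$|\wh Z(\tau,\zeta)|\lesssim\delta+\int_{\tau_0}^\tau\bigl(\e^2|k'|+|\eta||\wh{F^2}(\tau',k',\eta)|\bigr)d\tau'.$$
Hence
\begin{equation}\label{low}
\Bigl(\int_{\mathcal O}w|\wh Z|^2d\zeta\Bigr)^{1/2}\lesssim\delta+\e^2(1+\tau-\tau_0).
\end{equation}

\subsubsection{High vertical frequencies}
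For $|\xi_2|\ge3$, the eigenvalues are real and $\lambda_+\simeq|\xi|^2$. Under the linear flow, $\wh u+i\xi_1\lambda_+^{-1}\wh b$ decays exactly at the rate $\lambda_-=\xi_1^2/\lambda_+$. We remove the pressure, and correct this rate to $\xi_1^2/\xi_2^2$, by setting
$$\wh\Sigma=\fq(\eta)\,e^{-th}\Bigl(1,-\frac{\xi_1}{\xi_2}\Bigr)\cdot\Bigl(\wh U+\frac{i\xi_1}{\lambda_+}\wh B\Bigr),\qquad h=\frac{\xi_1^2}{\xi_2^2}-\lambda_-=\frac{\xi_1^4(\lambda_+-1)}{\xi_2^2\lambda_+^2}.$$
We have $0\le th\lesssim L^{-2}\kappa^4$ and $|k\p_kh|\lesssim h$. As $m\ge4$, it follows that
\begin{equation}\label{SigU}
\Sigma=\fq U_1+L^{-1}\fa Z,
\end{equation}
where $\fa$ is a Fourier multiplier with $|\fa|+|\p_k\fa|\lesssim\la\zeta\ra^m$. By construction,
$$(\p_\tau+\cK)\Sigma=-\fq\cT_UU_1+\fq\cT_BB_1-L^{-1}\fa\cQ(Z,Z).$$

Let $v=v_U$ and $\fr=\chi(D_y/6)\p_y^{m-1}$. Then $\fq=(\p_y^{m-1}-\fr)\p_y$ and $\p_y^{m-1}=-\p_yM\fq+\fr$. Since $\p_yv=(\p_yU_1,-\p_XU_1)$, we also have $\p_y\cT_UU_1=\cT_U\p_yU_1$, and similarly for $B$. Leibniz' rule gives $\fq\cT_UU_1=(\cT_U+\cC)\fq U_1+F_0$, with $\cC$ as in Lemma \ref{l:decay} and
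$$F_0=\sum_{i=2}^{m-1}\binom{m-1}i\p_y^iv\cdot\nabla\p_y^{m-i}U_1+(m-1)\p_yv\cdot\nabla\fr U_1-[\fr,\cT_U]\p_yU_1.$$
Therefore $\Sigma$ solves \eqref{Sig} with the source term
$$F=-F_0+(\p_y^{m-1}-\fr)\cT_B\p_yB_1+L^{-1}\bigl((\cT_U+\cC)\fa Z-\fa\cQ(Z,Z)\bigr).$$

We bound $F$ by means of Lemma \ref{l:amalgam}. In each term of the sum in $F_0$, the norm $E_m$ controls both factors in $H^1$ and at least one of them in $H^2$. As $\fr$ has a Schwartz kernel, the commutator is an average of products of translates of $\p_yv$ and $\nabla\p_yU_1$. So $\|F_0\|_{\ell^1H^1}\lesssim\e^2$. For the other terms we use the $H^p$ bound of \eqref{drift} and $\|\p_yB\|_{H^p}\lesssim L^{-1}D_p$. This yields
$$\|F\|_{\ell^1H^1}\lesssim\e^2+L^{-1/2}(E_3+D_3)(E_s+D_s).$$
By \eqref{crude}, we get $\int_I\|F\|_{\ell^1H^1}\lesssim\e^2$.

Finally, $\|\Sigma(\tau_0)\|_{\ell^1H^1}\lesssim\|z_0\|_{W^{s,1}}$, and $v$ satisfies the assumption of Lemma \ref{l:decay} by \eqref{drift} and \eqref{crude}. That lemma, Duhamel's formula and \eqref{SigU} give
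\begin{equation}\label{high}
\|\fq U_1\|_{L^2}\lesssim\|\Sigma\|_{L^2}+L^{-1}E_s\lesssim\delta+\e^2(1+\tau-\tau_0).
\end{equation}

\subsubsection{Closing the estimates}
From \eqref{reduc}, \eqref{low} and \eqref{high}, we obtain $E_m\le C_2(\delta+\e^2(1+\tau-\tau_0))$ for some $C_2\ge1$. Take $\e=4C_2\delta$. For small $\delta$, this improves \eqref{boot} to $E_m\le\e/2$ as long as $\tau-\tau_0\le(8C_2\e)^{-1}$. By continuity, the solution exists and satisfies \eqref{boot} and \eqref{crude} on that whole interval. Since $\|z\|_{H^p}\lesssim L^{-1/2}E_p$, Theorem \ref{t:stab} follows. \qed

\section{Proof of Theorem \ref{t:inst}}\label{s:inst}

\subsection{Self-similar long waves}

The function $t^{-1/2}\Psi(x_1/\sqrt t,x_2)$ solves \eqref{LW} if and only if
\begin{equation}\label{prof}
\cP\Psi+\{\Psi,\Psi_{yy}\}=0,\qquad\cP\Psi=\Psi_{XX}-\tfrac12\p_X(X\Psi_{yy}).
\end{equation}
We say that $f$ is even if $f(-X,-y)=f(X,y)$. We write $f^{(r)}=r^{-1/2}f(X/\sqrt r,y)$. This dilation preserves the $L^1$ norm and multiplies the $L^2$ norm by $r^{-1/4}$. Let $n=s+7$.

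\begin{Prop}\label{p:prof}
For all small $\e>0$, Equation \eqref{prof} has an even real solution such that
\begin{gather}
\|\Psi\|_{H^{n+1}}\lesssim\e,\qquad\Psi_{yy}(0)^2\ge\tfrac34\e^2,\qquad|\Psi_{Xy}(0)|\le\tfrac1{16}\e^2,\label{P1}\\
\|\p_y^j(\Psi-\Psi^{(\Lambda)})\|_{L^1}\lesssim\e+\e^3\log\Lambda\qquad(1\le j\le s+1,\ \Lambda\ge1),\label{P2}\\
\int(1+|\eta|^{-1})\la\kappa\ra^{1/2}\la\zeta\ra^{10}\bigl(|\wh\Psi|^2+|k\p_k\wh\Psi|^2\bigr)d\zeta\lesssim1.\label{P3}
\end{gather}
\end{Prop}

We first solve two linear problems, one for low and one for high vertical frequencies. We use the Hilbertizable norms
$$\|\Phi\|_{\cY}=\|\Phi\|_{L^2}+\|\la y\ra(\nabla\Phi,\nabla\Phi_y)\|_{H^n},\qquad\|\Omega\|_{\mathcal X}=\|\la y\ra(\Omega,\la D_y\ra^{-1}\Omega_X)\|_{H^n}.$$

\begin{Lem}\label{l:low}
For $\wh F$ supported in $|\eta|\le3$, set
\begin{align*}
\wh{\cR_1F}&=\int_0^\infty\bigl(\mathbf 1_{r<1}e^{-(1-r)\kappa^2}-e^{-(1+r)\kappa^2}\bigr)\wh F(\sqrt rk,\eta)\frac{dr}r,\\
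\wh{\cR_2F}&=\int_0^1\kappa e^{-(1-r)\kappa^2}\wh F(\sqrt rk,\eta)\frac{dr}{\sqrt r}.
\end{align*}
Then $\cP\cR_1F=\p_y^2F$ and $\cP\cR_2F=\p_X\p_yF$. With $\omega(\kappa)=\la\kappa\ra^{-1}\log(2+|\kappa|^{-1})$, we have for $0\le p\le n+1$
\begin{equation}\label{Rpt}
|\wh{\cR_iF}|\lesssim\la\kappa\ra^{i-2}\omega(\kappa)\la k\ra^{-p}\sup_{k'}\la k'\ra^p|\wh F(k',\eta)|.
\end{equation}
If $\vartheta$ is $k\p_k$ or $\eta\p_\eta$, the same bound holds for $\vartheta\wh{\cR_iF}$, with $|\wh F|+|\vartheta\wh F|$ on the right. Moreover, for $1\le j\le s+1$,
\begin{gather}
\|\cR_iF\|_{\cY}\lesssim\|\la y\ra F\|_{W^{n+i-1,1}},\label{RY}\\
\|\p_y^j\cR_2F\|_{L^1}\lesssim\|F\|_{L^1},\qquad\|\p_y^j(\cR_1F-(\cR_1F)^{(\Lambda)})\|_{L^1}\lesssim(1+\log\Lambda)\|F\|_{L^1}.\label{RL1}
\end{gather}
\end{Lem}

\begin{proof}
On the Fourier side, $\cP=-\eta^2(\frac12k\p_k+\kappa^2)$. Multiplying the formulas by $e^{\kappa^2}$ and taking $\sqrt rk$ as the variable of integration, we find
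\begin{equation}\label{ode}
(\tfrac12k\p_k+\kappa^2)\wh{\cR_iF}=\kappa^{i-1}\wh F,
\end{equation}
which is the first claim.

The absolute values of the two kernels have integrals $O(\la\kappa\ra^{-1}\omega)$ and $O(\omega)$, and this remains true after applying $\kappa\p_\kappa$. For $r\ge1/2$, we have $\la\sqrt rk\ra\gtrsim\la k\ra$. For $r<1/2$ there is a spare factor $e^{-\kappa^2/4}$, and $|k|\le3|\kappa|$. This proves \eqref{Rpt} and its variants. Inequality \eqref{RY} follows by Plancherel's theorem, since $k\p_\eta=\kappa\,\eta\p_\eta$, $|\kappa|\omega\lesssim1$, $\omega\le\log(2+3/|k|)$ and $\la\kappa\ra^{-1}\lesssim\la k\ra^{-1}$.

Let $f$ be a Schwartz function on $\R$. By scaling, the multiplier $\eta^jf(\sqrt r\kappa)$, smoothly localized to $|\eta|\simeq2^{-l}$, has a kernel of $L^1$ norm $O(2^{-jl})$, uniformly in $r$. We sum over $l\ge-2$, and denote by $\cH_r$ the multiplier $e^{-r\kappa^2}$. On functions with $|\eta|\le3$, the $L^1$ operator norms of $\p_y^j\cH_r$, $\p_y^j\kappa\cH_r$ and $\p_y^j(\cH_r-\cH_{r'})$ are then $O(1)$, $O(r^{-1/2})$ and $O(|\log(r/r')|)$. The bound for $\cR_2$ follows. Next,
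$$\cR_1F=\int_0^1(\cH_{1-r}-\cH_{1+r})F^{(r)}\frac{dr}r+\int_1^\infty(\cH_r-\cH_{1+r})F^{(r)}\frac{dr}r-\int_1^\infty(\cH_1F)^{(r)}\frac{dr}r.$$
After applying $\p_y^j$, the first two integrals converge in $L^1$. The third one differs from its dilate by $\int_1^\Lambda(\cH_1F)^{(r)}dr/r$. This gives \eqref{RL1}.
\end{proof}

\begin{Lem}\label{l:high}
Let $v$ be divergence free and small enough in $H^n$. If $\la y\ra f\in H^n$, then the equation $\cK\Omega+v\cdot\nabla\Omega=f$ has a solution with $\|\Omega\|_{\mathcal X}\lesssim\|\la y\ra f\|_{H^n}$.
\end{Lem}

\begin{proof}
Let $\sigma=4k^2M(\eta)$ and $\|\phi\|_{\cV}^2=\int(1+\sigma)|\wh\phi|^2$. For small $\nu>0$, let $\mathcal W=(1-\nu^2\p_X^2-\p_y^2)^{n/2}\la\nu y\ra$. We claim that
$$\wt\cK:=\mathcal W(\cK+v\cdot\nabla)\mathcal W^{-1}=\cK+v\cdot\nabla+\mathcal J,\qquad\|\mathcal J\|_{\cV\to\cV'}\le C\nu+C_\nu\|v\|_{H^n}.$$
Indeed, the term $\p_XX$ contributes a multiplier bounded by $C\nu^2\sigma$. The operator $\la\nu y\ra M\la\nu y\ra^{-1}-M$ is $O(\nu)$ from $H^{i-1}(\R)$ to $H^{i+1}(\R)$ for $0\le i\le n$. This takes care of $M\p_X^2$ at each fixed $k$. The contribution of $v\cdot\nabla$ is bounded on $L^2$ by $C_\nu\|v\|_{H^n}$, by the commutator estimate \eqref{KP}.

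We now test the adjoint with the sign-changing multiplier $g=(\sigma-1)/(\sigma+1)$. As $\cK^*=\frac12X\p_X-M\p_X^2$, an integration by parts in $k$ gives, for real Schwartz functions $\phi$,
\begin{align*}
(2\pi)^2(\cK^*\phi|g(D)\phi)&=\frac14\int\bigl(k\p_kg+(\sigma-1)g\bigr)|\wh\phi|^2\\
&=\int\Bigl(\frac\sigma{(1+\sigma)^2}+\frac{(\sigma-1)^2}{4(1+\sigma)}\Bigr)|\wh\phi|^2\ge c\|\phi\|_{\cV}^2.
\end{align*}
Since $|g|\le1$ and $|\nabla g|\lesssim\la\zeta\ra^{-1}$, we have $|g(\zeta)-g(\zeta')||\zeta'|\lesssim|\zeta-\zeta'|$. Hence
$$|(v\cdot\nabla\phi|g(D)\phi)|=\tfrac12|([g(D),v\cdot\nabla]\phi|\phi)|\lesssim\|v\|_{H^3}\|\phi\|_{L^2}^2.$$
Choosing $\nu$ small, then $v$ small, we obtain $\|\phi\|_{\cV}\lesssim\|\wt\cK^*\phi\|_{\cV'}$. By the Hahn--Banach theorem, the equation $\wt\cK\wt\Omega=\mathcal Wf$ has a solution with $\|\wt\Omega\|_{\cV}\lesssim\|\mathcal Wf\|_{L^2}$. Take $\Omega=\mathcal W^{-1}\wt\Omega$.
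\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prof}]
We correct an explicit second order approximation.

\subsubsection*{First step. The approximate profile}
The functions $e_\alpha=e^{-\alpha^2X^2/4+i\alpha y}$ satisfy $\cP e_\alpha=0$. Let $\pi_0$ be an even smooth probability density supported in $||\alpha|-1|\le r_0\le1/4$, and let $\Psi_1=\int e_\alpha\pi_0(\alpha)d\alpha$. This is an even real Schwartz function. From $\{e_\alpha,e_\beta\}=\frac i2\alpha\beta(\beta-\alpha)Xe_\alpha e_\beta$ and symmetrization, we get
$$\{\Psi_1,\Psi_{1,yy}\}=\p_X\p_yF_*,\qquad F_*=\iint\frac{\alpha\beta(\alpha-\beta)^2}{2(\alpha^2+\beta^2)}e_\alpha e_\beta\,\pi_0(\alpha)\pi_0(\beta)\,d\alpha\,d\beta.$$
Set $\Psi_2=-\cR_2F_*$. By \eqref{Rpt} with $p=2$, and with constants independent of $\pi_0$,
$$|\Psi_{2,Xy}(0)|\lesssim\int\eta^2\sup_k\la k\ra^2|\wh{F_*}|\,d\eta\lesssim\iint(\alpha^2-\beta^2)^2\pi_0(\alpha)\pi_0(\beta)\,d\alpha\,d\beta\lesssim r_0^2.$$
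Also $\Psi_{1,Xy}(0)=0$ and $|\Psi_{1,yy}(0)|\ge(1-r_0)^2$. We fix $r_0$ small, and then $\pi_0$. For small $\e$, any function $\e\Psi_1+\e^2\Psi_2+O_{\cY}(\e^3)$ then satisfies \eqref{P1}.

\subsubsection*{Second step. The exact profile}
Let $\chi_1=\chi(D_y/2)$. We look for
$$\Psi=\e\Psi_1+\e^2\Psi_2+\p_y^{-2}(1-\chi_1)\Omega+\Phi,$$
with $\wh\Phi$ supported in $|\eta|\le2$. We have
$$\mathcal N:=\{\Psi,\Psi_{yy}\}-\e^2\{\Psi_1,\Psi_{1,yy}\}=\p_y^2F_1+\p_X\p_yF_2,$$
where $F_1=\Psi_X\Psi_y-\e^2\Psi_{1,X}\Psi_{1,y}$ and $F_2=\e^2\Psi_{1,y}^2-\Psi_y^2$. Since $\cP\p_y^{-2}(1-\chi_1)=(1-\chi_1)\cK$, it suffices to solve
\begin{equation}\label{fix}
\cK\Omega+\mathcal N=0,\qquad\Phi=\Phi_1+\Phi_2,\quad\Phi_i=-\cR_i\chi_1F_i.
\end{equation}
Write $\mathcal N=\{\Psi,\Omega\}+f$. The function $\Psi_{yy}-\Omega$ has vertical frequencies $|\eta|\le3$, so no derivative is lost in $f$. If $\|\Omega\|_{\mathcal X}+\|\Phi\|_{\cY}\le\e^2$, we thus have
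\begin{equation}\label{eps3}
\|\la y\ra(f,F_1,F_2)\|_{H^n}+\|\la y\ra F_1\|_{W^{n,1}}+\|\la y\ra F_2\|_{W^{n+1,1}}\lesssim\e^3.
\end{equation}

Let $\mathbb B$ be the set of such even pairs $(\Omega,\Phi)$ with norm at most $C_3\e^3$. It is convex, and compact and metrizable for the weak topology. To $(\Omega,\Phi)\in\mathbb B$, we associate the convex set of those $(\Omega',\Phi')\in\mathbb B$ that satisfy
$$\cK\Omega'+\{\Psi,\Omega'\}+f=0,\qquad\Phi'=-\cR_1\chi_1F_1-\cR_2\chi_1F_2.$$
If $C_3$ is large and $\e$ is small, this set is nonempty by \eqref{eps3}, \eqref{RY} and Lemma \ref{l:high} (take the even part of the solution).

The graph of this map is weakly closed. Indeed, weak convergence in $\mathbb B$ implies strong local convergence of the factors in the products. Moreover, the functions $\wh{F_i}$ converge weakly-$*$ in $L^\infty$, which suffices to pass to the limit in the integrals defining $\cR_i$. By Fan's theorem \cite{Fan}, a map with closed graph from a compact convex subset of a locally convex space to its nonempty convex subsets has a fixed point. This gives a solution of \eqref{fix}, and \eqref{P1} holds.

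\subsubsection*{Third step. The $L^1$ bound}
Let $G=\frac12\p_X(X\Omega)=\mathcal N-M\Omega_{XX}$. By \eqref{eps3}, $\la y\ra G$ is $O(\e^3)$ in $H^{n-2}$, and so is $\la y\ra X\Omega_X$. Hence $\la X\ra\la y\ra\Omega_{XX}$ is $O(\e^3)$ in $H^{n-3}$. By the Cauchy--Schwarz inequality and \eqref{eps3} again, $\|G\|_{W^{n-3,1}}\lesssim\e^3$. Now
$$\Omega-\Omega^{(\Lambda)}=\int_1^\Lambda G^{(r)}\frac{dr}r,$$
and $\p_y^{-1}(1-\chi_1)$ is bounded on $L^1$. Together with \eqref{RL1} for $\Psi_2$ and $\Phi$, this proves \eqref{P2}.

\subsubsection*{Last step. The bound \eqref{P3}}
The contribution of $\Omega$ is controlled by the previous step. Since $\int_{|\eta|\le3}|\eta|^{-1}\la\kappa\ra^{1/2}\omega^2d\zeta<\infty$, Lemma \ref{l:low} handles $\Psi_2$ and $\wh\Phi$. It remains to show that $|k\p_k\wh\Phi|\lesssim\omega\la k\ra^{-5}$.

By \eqref{ode} and \eqref{Rpt}, we have $|k\p_k\wh\Phi_1|+|\eta k\p_k\wh\Phi_2|\lesssim\la k\ra^{-n}$. Hence $X\p_X\Psi_y$ is bounded in $H^{n-2}$, and $X\p_XF_2$ in $W^{n-2,1}$. Lemma \ref{l:low} now gives $|k\p_k\wh\Phi_2|\lesssim\omega\la k\ra^{2-n}$. It follows that $X\p_X\Psi_X$ is bounded in $H^{n-4}$, and $X\p_XF_1$ in $W^{n-4,1}$. A last application of Lemma \ref{l:low} gives $|k\p_k\wh\Phi_1|\lesssim\omega\la k\ra^{4-n}$, which is enough as $n\ge10$.
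\end{proof}

\subsection{Back to the MHD system}

Let $\Psi$ be given by Proposition \ref{p:prof}, and let $\Theta$ be large. With a large constant $C_4$ to be chosen, we set
$$\Lambda=e^{C_4\Theta},\qquad L_0=\Lambda^2,\qquad t_0=e^{\tau_0}=L_0^2,$$
and we work on the interval $[\tau_0,\tau_0+\Theta]$.

\subsubsection*{First step. The data}
Let
$$\Psi_0=\chi(D_X/\Lambda)\chi(D_y/\Lambda)(1-\chi(\Lambda D_y))\bigl(\Psi-\Psi^{(\Lambda)}\bigr),\qquad u_*=\nabla^\perp\bigl(L_0^{-1}\Psi_0(x_1/L_0,x_2)\bigr).$$
By \eqref{P2} and Bernstein's inequalities, $\|\p_X^i\p_y^j\Psi_0\|_{L^1}\lesssim\Lambda^{2i}(\e+\e^3\log\Lambda)$ for $1\le i+j\le s+1$. Each $x_1$ derivative brings a factor $L_0^{-1}=\Lambda^{-2}$. Using also \eqref{P1} and \eqref{P3}, we obtain
\begin{equation}\label{data}
\|u_*\|_{H^s\cap W^{s,1}}\lesssim\e+\e^3\log\Lambda,\qquad\|\Psi_0-\Psi\|_{H^4}\lesssim\Lambda^{-1/4}.
\end{equation}
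As $\Psi_0\in W^{s+1,1}\cap H^{s+1}$, we may replace it by an even test function while keeping \eqref{data}. Let $z$ be the solution of \eqref{MHD} with $z(t_0)=(u_*,0)$. By uniqueness, $u$ is odd and $b$ is even. In particular $u(t,0)=0$.

\subsubsection*{Second step. Comparison with the long wave}
Define $\bar Z=(\bar U,\bar B)$ by
$$\bar U=(-\Psi_y,L^{-1}\Psi_X),\qquad\wh{\bar B}=i\xi_1|\xi|^{-2}\wh{\bar U}.$$
The damped mode of $\bar Z$ vanishes, so $\cA\bar Z=(L\p_X\bar B,0)$. Also $\cT_{\bar U}=\{\Psi,\cdot\}$. The vector field $W=((\cS+\cT_{\bar U})\bar U_1,0)-L\p_X\bar B$ satisfies
$$L^{-1}\p_XW_2-\p_yW_1=\cP\Psi+\{\Psi,\Psi_{yy}\}=0,$$
so it is a pressure term. With $Y=((0,\bar U_2),\bar B)$, we deduce that
$$(\cS-\cA)\bar Z+\cQ(\bar Z,\bar Z)\equiv\cS Y+\cQ(\bar Z,Y)+\cQ((0,\bar B),\bar Z-Y).$$
We have $\wh Y=\mathfrak y(\xi)\wh\Psi$ and $\wh{\cS Y}=\frac12\mathfrak y(\xi)k\p_k\wh\Psi$, with
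$$|\mathfrak y|^2=\xi_1^2+\xi_1^2/|\xi|^2\lesssim L^{-1/2}\la k\ra^2\la\kappa\ra^{1/2}.$$
In addition, $L^2\mu|\wh{\bar U}|^2\le k^2|\wh\Psi|^2$ and
$$L^2\mu|\wh{\bar B}|^2\le\min(k^2,\kappa^4L^{-2})|\wh\Psi|^2\le L^{-1/4}\la k\ra^2|\kappa|^{1/2}|\wh\Psi|^2.$$
Since $w\le1+|\eta|^{-1}$, \eqref{P1} and \eqref{P3} imply
$$E_4(Y)+E_3(\cS Y)+N_3((0,\bar B))\lesssim L^{-1/8},\qquad N_3(\bar Z)\lesssim1,\qquad\|\bar Z\|_{H^4}\lesssim\e.$$

Let $\wt Z=Z-\bar Z$, so that $\cQ(Z,Z)-\cQ(\bar Z,\bar Z)=\cQ(\bar Z+\wt Z,\wt Z)+\cQ(\wt Z,\bar Z)$. Proposition \ref{p:energy}, with all norms evaluated on $\wt Z$, gives
$$\cL_3'+\tfrac14D_3^2\le CE_3N_3+C(\e+E_3)N_3^2+CL^{-1/8}N_3.$$
As long as $E_3$ is small, we thus have $\cL_3'+\frac18D_3^2\le C\cL_3+C\Lambda^{-1/2}$. By \eqref{data}, $E_3(\tau_0)\lesssim\Lambda^{-1/4}$. If $C_4$ is large enough, a continuity argument shows that $z$ is smooth up to $\tau_0+\Theta$ and that, on $[\tau_0,\tau_0+\Theta]$,
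\begin{equation}\label{close}
\sup\|B\|_{L^\infty}+\int\|\nabla(v_U-\nabla^\perp\Psi)\|_{L^\infty}d\tau\le e^{C\Theta}\Lambda^{-1/4}.
\end{equation}
Here we used \eqref{drift}, and $C$ does not depend on $C_4$.

\subsubsection*{Third step. Compression at the origin}
Consider a covector $\xi(t)$ with $\dot\xi_i=-\sum_j\p_iu_j(t,0)\xi_j$. Its rescaled version $\zeta=(k,\eta)=(L\xi_1,\xi_2)$ solves
$$k'=\tfrac12k-\p_Xv_U(\tau,0)\cdot\zeta,\qquad\eta'=-\p_yv_U(\tau,0)\cdot\zeta.$$
Let $\alpha_1=\Psi_{yy}(0)$ and $\alpha_2=\Psi_{Xy}(0)$. At the origin, \eqref{prof} gives $\Psi_{XX}(0)=\alpha_1/2$. If $v_U$ is replaced by $\nabla^\perp\Psi$, the matrix of this system is
$$\begin{pmatrix}\frac12+\alpha_2&-\frac12\alpha_1\\ \alpha_1&-\alpha_2\end{pmatrix}.$$
It has the eigenvalue $\lambda=\alpha_1^2-\alpha_2+O(\e^4)>0$, with eigenvector $(\kappa_*,1)$, where $\kappa_*=\alpha_1+O(\e^3)$. Take $\zeta(\tau_0)=(\kappa_*,1)$. By \eqref{close} and Gronwall's lemma, we can fix $C_4$ so that
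$$|\zeta(\tau)-e^{\lambda(\tau-\tau_0)}(\kappa_*,1)|+\|B(\tau)\|_{L^\infty}\le e^{-\Theta}\quad\text{on }[\tau_0,\tau_0+\Theta].$$
So $|\xi|$ grows by a factor at least $ce^{\lambda\Theta}$ over this interval, while
$$\int\frac{(\xi_1+b(t,0)\cdot\xi)^2}{|\xi|^2}dt\le\int\frac{(k+B(\tau,0)\cdot\xi)^2}{\eta^2}d\tau\le\kappa_*^2\Theta+C.$$
As $s\ge3$, \eqref{P1} gives, for small $\e$,
$$(s-1)\lambda-\kappa_*^2\ge\alpha_1^2-2\alpha_2+O(\e^4)\ge\tfrac12\e^2.$$
The amplification factor $\mathcal G$ of Lemma \ref{l:wkb} is therefore at least $ce^{\e^2\Theta/2}$.

\subsubsection*{Last step. Choice of the parameters}
Take $\Theta=C_5\e^{-2}\log K$, with $C_5$ so large that $\mathcal G\ge4K$. By \eqref{data}, $\|u_*\|_{H^s\cap W^{s,1}}\lesssim\e\log K$. We choose $\e=c\delta/\log K$, with $c$ small, so that this norm is at most $\delta/2$. Lemma \ref{l:wkb} provides a further perturbation of size $\delta/2$ for which the $H^s$ norm of the velocity reaches $K\delta$. The elapsed time is less than $t_0e^\Theta=e^{(4C_4+1)\Theta}$. Shifting $t_0$ to $0$ completes the proof of Theorem \ref{t:inst}. \qed

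\section{Appendix}

\begin{proof}[Proof of \eqref{drift}, \eqref{tri1} and \eqref{tri2}]
Let $\|f\|_{\mathcal M^p}$ be the norm of $\la\zeta\ra^p\wh f$ in $L^2+L^2_k(L^1_\eta)$. It controls $\|\la\zeta\ra^{p-2}\wh f\|_{L^1}$ and $\|\wh f\|_{L^2_k(L^1_\eta)}$. For solenoidal $Z$, we have $|L\wh U_2|=|k||\xi|^{-1}|\wh U|$. Where $|\xi|^2\ge|\xi_1|$, this equals $L\sqrt\mu|\wh U|$. Elsewhere, $|\xi|<1$ and $\mu=|\xi|^2$, so that
$$\frac{k^2}{|\xi|^2}\le\frac{\xi_1^2}{|\xi|^3}\,wL^2\mu\qquad\text{and}\qquad\frac{k^2}{|\xi|^2}\le L^2\le Lw(1+L^2\mu).$$
As $\int\xi_1^2|\xi|^{-3}d\eta=2$, we get $\|v_U\|_{\mathcal M^p}+L^{-1/2}\|v_U\|_{H^p}\lesssim N_p(Z)$, and likewise for $v_B$. This implies \eqref{drift}.

Next, we have $|\varpi(\zeta)-\varpi(\zeta')|\lesssim|\zeta-\zeta'|(\la\zeta'\ra^{p-1}+\la\zeta-\zeta'\ra^{p-1})$. Young's inequality, including $L^2_k(L^1_\eta)*L^1_k(L^2_\eta)\subset L^2$, gives
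\begin{align}
\|[\varpi(D),v\cdot\nabla]g\|_{L^2}&\lesssim\|v\|_{\mathcal M^3}\|g\|_{H^p}+\|v\|_{\mathcal M^p}\|g\|_{H^3},\label{KP}\\
\|vg\|_{H^p}&\lesssim\|v\|_{\mathcal M^2}\|g\|_{H^p}+\|v\|_{\mathcal M^p}\|g\|_{H^2},\label{pr1}\\
\|\la\zeta\ra^p\wh{fg}\|_{L^2_k(L^\infty_\eta)}&\lesssim\|f\|_{H^1}\|g\|_{H^p}+\|f\|_{H^p}\|g\|_{H^1}.\label{pr2}
\end{align}
Write $F=\cQ(Y,Y')=\p_XF^1+\p_yF^2$. The entries of $F^1$ are products of $Y$ and $Y'$, and those of $F^2$ are products of $Y'$ with the fields $v$ associated with $Y$. We have
$$\Bigl|\cL_p(F,Z)-\operatorname{Re}\int\varpi^2\wh F\cdot\overline{\wh Z}\Bigr|\lesssim\int_{|\xi|\ge1}\frac{\sqrt\mu}{|\xi|}\varpi^2|\wh F||\wh Z|+\int_{|\xi|\le1}\frac{\varpi^2}{|\xi|}|\wh F||\wh Z|.$$
Since $\la\zeta\ra\lesssim L|\xi|$ for $|\xi|\ge1$, the first integral is $O(\|F\|_{H^{p-1}}N_p(Z))$. For the second one, we use $|\eta|\le|\xi|$ and
$$\int_{|\xi|\le1}\frac{k^2}{|\xi|L^2\mu}\,d\eta\le\int_{|\xi|\le1}\Bigl(\frac{\xi_1^2}{|\xi|^3}+|\xi|\Bigr)d\eta\lesssim1.$$
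It is thus bounded by $C\bigl(\|\la\zeta\ra^p\wh{F^1}\|_{L^2_k(L^\infty_\eta)}+\|F^2\|_{H^p}\bigr)N_p(Z)$. By \eqref{pr1} and \eqref{pr2}, both integrals obey the bounds claimed in \eqref{tri1} and \eqref{tri2}.

It remains to bound $\operatorname{Re}\int\varpi^2\wh F\cdot\overline{\wh Z}$. For \eqref{tri2}, this follows from \eqref{pr1}. For \eqref{tri1}, we use that $\cQ(Y,\cdot)$ is skew-symmetric on $L^2$, and then \eqref{KP}.
\end{proof}

\begin{Lem}\label{l:amalgam}
We have $\|f\|_{\ell^1H^p}\lesssim\|f\|_{W^{p+1,1}}$ and
$$\|fg\|_{\ell^1H^1}\lesssim\|f\|_{H^1}\|g\|_{H^2},\qquad\|fg\|_{\ell^1H^p}\lesssim\|f\|_{H^2}\|g\|_{H^p}+\|f\|_{H^p}\|g\|_{H^2}.$$
A Fourier multiplier with $|\fa|+|\p_k\fa|\lesssim\la\zeta\ra^m$ maps $\ell^1H^{m+1}$ to $\ell^1H^1$.
\end{Lem}

\begin{proof}
Apply the usual embedding and product laws on each strip and sum, using the Cauchy--Schwarz inequality for the products. For the last claim, we may assume that $f$ is supported in $|X-j|\le1$. Then $\|\fa f\|_{\ell^1H^1}\lesssim\|\la X-j\ra\fa f\|_{H^1}\lesssim\|f\|_{H^{m+1}}$.
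\end{proof}

The last lemma adapts to \eqref{MHD} the short wave method of Friedlander and Vishik \cite{FV} and of Lifschitz and Hameiri \cite{LH}.

\begin{Lem}\label{l:wkb}
Let $z$ be an $H^\infty$ solution of \eqref{MHD} on $[0,T]$ with $u(t,0)=0$. Let $\xi\ne0$ solve $\dot\xi_i=-\sum_j\p_iu_j(t,0)\xi_j$, and set
$$\mathcal G=\Bigl(\frac{|\xi(T)|}{|\xi(0)|}\Bigr)^{s-1}\exp\Bigl(-\int_0^T\frac{(\xi_1+b(t,0)\cdot\xi)^2}{|\xi|^2}dt\Bigr).$$
For any $\delta>0$, there is a divergence free $u_0'\in C_c^\infty$ with $\|u_0'\|_{H^s\cap W^{s,1}}\le\delta$ such that the solution $\wt z$ with data $z(0)+(u_0',0)$ is smooth on $[0,T]$ and $\|\wt u(T)\|_{H^s}\ge\mathcal G\delta/2$.
\end{Lem}

\begin{proof}
Let $D_t=\p_t+u\cdot\nabla$ and $H=e_1+b$. In terms of potentials, the linearized system is
$$D_t\Delta\psi'+\{\psi',\operatorname{curl}u\}=H\cdot\nabla\Delta a'+\{a',\operatorname{curl}b\},\qquad D_ta'=\Delta a'+H\cdot\nabla\psi'.$$
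Define a phase $\phi$ and an amplitude $A$ by
$$D_t\phi=0,\quad\phi(0,x)=\xi(0)\cdot x,\qquad D_tA=-\frac{(H\cdot\nabla\phi)^2}{|\nabla\phi|^2}A,$$
where $A(0)$ is a nonzero test function supported in a small ball centered at $0$. Then $\nabla\phi$ does not vanish and $\nabla\phi(t,0)=\xi(t)$. For large $N$, set
$$\psi'=N^{-s-1}\frac A{|\nabla\phi|^2}\cos(N\phi),\qquad a'=-N^{-s-2}\frac{A\,H\cdot\nabla\phi}{|\nabla\phi|^4}\sin(N\phi),$$
$z'=(u',b')=(\nabla^\perp\psi',\nabla^\perp a')$ and $u'_0=u'(0)$.

The leading terms cancel in both linearized equations. The remainder in the first one has zero mean and the form $N^{-s}\operatorname{Re}(c_Ne^{iN\phi})$, with $c_N$ bounded in $C_c^\infty$. So it is $O(N^{-s-1})$ in $\dot H^{-1}$. The remainder in the second one is $O(N^{-s-1})$ in $L^2$. The quadratic terms in \eqref{MHD} are $O(N^{1-2s})$ in $L^2$. Thus $z+z'$ solves \eqref{MHD} up to errors $O(N^{-s-1})$, in $L^2$ for the velocity and in $H^{-1}$ for the magnetic field.

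Since $\nabla(z+z')$ is bounded and $b'(0)=O(N^{-s-1})$, the $L^2$ energy estimate, in which the diffusion absorbs the $H^{-1}$ error, gives
$$\|\wt z-z-z'\|_{L^2}=O(N^{-s-1})$$
as long as $\wt z$ exists. While $\|\nabla(\wt z-z)\|_{L^\infty}\le1$, the $H^s$ norm of $\wt z$ is bounded independently of $N$. Interpolation then shows that $\|\nabla(\wt z-z)\|_{L^\infty}\to0$. Hence $\wt z$ exists on $[0,T]$ for large $N$.

Finally, $(u(T)|u'(T))=O(N^{-\infty})$ and $\|u'(T)\|_{L^2}$ is of order $N^{-s}$. By duality,
$$\|\wt u(T)\|_{H^s}\ge(1-o(1))\frac{\|u'(T)\|_{L^2}^2}{\|u'(T)\|_{H^{-s}}}.$$
For each $\sigma$, the quantity $N^{s-\sigma}\|u'(t)\|_{H^\sigma}$ tends to $2^{-1/2}\||\nabla\phi|^{\sigma-1}A(t)\|_{L^2}$. The flow of $u$ preserves area. So, letting $N\to\infty$ and then shrinking the ball, the ratio of the above right-hand side to $\|u_0'\|_{H^s}$ tends to $\mathcal G$, while $\|u_0'\|_{W^{s,1}}/\|u_0'\|_{H^s}$ tends to $0$. It suffices to fix a small ball, normalize $A(0)$ so that $\|u'_0\|_{H^s}\to3\delta/4$, and take $N$ large.
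\end{proof}

\end{document}
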